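\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Dy}{\mathbb D}
\newcommand{\D}{\mathrm d}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\keywords{Kellerer's theorem, peacocks, mimicking processes, strong Feller property, quasimartingales, superposition principle}
\subjclass[2020]{60G44, 60J25, 60J35 (Primary) 60G48, 60E15 (Secondary)}

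\begin{document}
\title{A Kellerer theorem without smoothing in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every right-continuous peacock on $\R^d$ is exactly the family of marginals of a strong Markov, strong Feller process that is a martingale up to an arbitrarily small total drift. If the peacock is centered and its initial law lies in no half-space, the process can be chosen to become a true martingale after multiplication by a deterministic factor in $[1,1+\varepsilon]$. The marginals are not smoothed and need only have first moments. Neither the drift nor the factor can be removed. An analogous result holds for Fokker--Planck equations with measurable degenerate coefficients. The proof replaces Kellerer's Lipschitz kernels by a dimension-free H\"older estimate, which we enforce by exchanging nearby particles.
\end{abstract}

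\maketitle

\section{Introduction}\label{sec:intro}

By a theorem of Strassen \cite{St65}, finitely many probability measures on $\R^d$ are the marginals of a martingale precisely when they increase in convex order. A family $(\mu_t)_{t\in[0,1]}$ with this monotonicity is a \emph{peacock}, and a process with these marginals is said to \emph{mimic} it. Kellerer \cite{Ke72} showed that every peacock on the real line is mimicked by a Markov martingale. The transition kernels of his martingale are Lipschitz. As a consequence it is a Feller process and, for a right-continuous peacock, it is strong Markov under the usual conditions; see Lowther \cite{Lo09}. The later one-dimensional theory depends on this extra regularity. For instance, Lowther's uniqueness theorem \cite{Lo08} fails for martingales that are merely Markov \cite{BLPS}.

In this form Kellerer's theorem does not extend to higher dimensions. Pammer, Robinson and Schachermayer \cite{PRS} found a peacock on $\R^4$ for which no mimicking martingale is Markov under the usual conditions. They obtained a positive result by convolving each $\mu_t$ with a Gaussian of variance $\varepsilon(t+\delta)$: for weakly continuous square-integrable peacocks, the smoothed family is mimicked by a Feller martingale diffusion. All regularity of their process comes from the convolution, and nothing is said about processes with the original marginals.

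We show that the marginals can be left as they are. The obstruction to Kellerer's theorem is removed by an arbitrarily small drift and, under a support condition, by a single deterministic scalar function.

We call a c\`adl\`ag process $X$ with marginals $\mu_t$ a \emph{strong Feller process} if there is a Borel probability kernel $(s,t,x)\mapsto P_{s,t}(x,\cdot)$, defined for $0\le s<t\le1$ and $x\in\R^d$, with the following two properties. Here $\F^X$ is the usual augmentation of the natural filtration.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For every $\F^X$-stopping time $\tau$, every $t\in(0,1]$ and every bounded Borel $f$,
\[
\E[f(X_t)\mid\F^X_\tau]=P_{\tau,t}f(X_\tau)\quad\text{a.s.\ on }\{\tau<t\}.
\]
\item\label{F2} For all $s<t$, the map $x\mapsto P_{s,t}(x,\cdot)$ is continuous in total variation on $\supp\mu_s$.
\end{enumerate}
Iterating \ref{F1} gives the strong Markov property for the whole future path. Together with \ref{F2}, it also gives the Chapman--Kolmogorov equations at every point of $\supp\mu_s$. The total drift of an integrable c\`adl\`ag $\F^X$-adapted process $N$ is measured by its \emph{mean variation}
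\[
V(N)\coloneqq\sup_{0\le t_0<\dots<t_p\le1}\ \sum_{i<p}\E\big|\E[N_{t_{i+1}}-N_{t_i}\mid\F^X_{t_i}]\big|,
\]
which vanishes exactly when $N$ is a martingale.

\begin{theorem}[existence of mimicking Feller processes]\label{thm:main}
Let $(\mu_t)_{t\in[0,1]}$ be a weakly right-continuous peacock on $\R^d$ and let $\varepsilon\in(0,1)$. Then there is a strong Feller process $X$ such that
\[
\Law(X_t)=\mu_t\quad\text{for all }t\in[0,1],\qquad\text{and}\qquad V(X)\le\varepsilon.
\]
Given a continuous map $\Phi$ from $\R^d$ into the unit ball of a Hilbert space, one can arrange in addition that
\begin{equation}\label{eq:holder}
\|P_{s,1}\Phi(x)-P_{s,1}\Phi(y)\|^2\le\frac4\varepsilon\,|x-y|,\qquad s<1,\quad x,y\in\supp\mu_s.
\end{equation}
If $\mu_1$ has bounded support, one can also arrange that the martingale $M_t=\E[X_1\mid\F^X_t]$ satisfies $\sup_t|X_t-M_t|\le\varepsilon$ almost surely.
\end{theorem}

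Conversely, if such a process exists for every $\varepsilon$, then Jensen's inequality for Lipschitz convex functions shows that $(\mu_t)$ is a peacock. Thus Theorem~\ref{thm:main} characterizes right-continuous peacocks in every dimension. In financial terms, its last assertion says that $X$ has a consistent price system for a bid--ask spread of size $\varepsilon$; compare \cite{GRS08}.

Our second result produces a true martingale, and keeps each marginal up to scale.

\begin{theorem}[existence of martingales up to dilation]\label{thm:dilation}
Let $(\mu_t)_{t\in[0,1]}$ be a centered, weakly right-continuous peacock on $\R^d$ such that $\supp\mu_0$ is contained in no half-space, and let $\varepsilon\in(0,1)$. Then there are a deterministic, non-decreasing, right-continuous function $\lambda\colon[0,1]\to[1,1+\varepsilon]$ and a strong Feller martingale $M$ such that
\[
\Law(M_t/\lambda_t)=\mu_t\quad\text{for all }t\in[0,1].
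\]
\end{theorem}

The hypothesis allows atomic and singular marginals. It holds for $(1-\varepsilon)\mu_t+\varepsilon\gamma$, where $(\mu_t)$ is any centered right-continuous peacock and $\gamma$ is a fixed standard Gaussian law. A version for peacocks that start from a point is given in Proposition~\ref{prop:point}.

The mechanism behind Theorem~\ref{thm:main} is not specific to martingales.

\begin{theorem}[Feller mimicking of general dynamics]\label{thm:general}
Let $Y$ be a c\`adl\`ag process in $\R^d$ such that $\{Y_t\colon t\in[0,1]\}$ is uniformly integrable and $V(Y)<\infty$, and let $\varepsilon\in(0,1)$. Then there is a strong Feller process $X$ with the same marginals as $Y$ and with the following property. Whenever $f$ is Lipschitz and $g$ is Borel, both with values in some $\R^q$, $\E\int_0^1|g(s,Y_s)|\,\D s<\infty$, and $f(Y_t)-\int_0^tg(s,Y_s)\,\D s$ is an $\F^Y$-martingale, we have
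\[
V\Big(f(X)-\int_0^\cdot g(s,X_s)\,\D s\Big)\le\varepsilon\,\Lip(f).
\]
\end{theorem}

For example, let $L_t=\frac12\sum a_{ij}\partial_{ij}+\sum b_i\partial_i$ have Borel coefficients with $a\ge0$. Let $(\mu_t)$ be a weakly continuous probability solution of $\partial_t\mu_t=L_t^*\mu_t$ with $\int|x|\,\D\mu_0<\infty$ and $\int_0^1\!\int(|a|+|b|)\,\D\mu_t\,\D t<\infty$. The superposition principle \cite[Theorem 2.5]{Tr16} provides a solution $Y$ of the martingale problem with these marginals. Theorem~\ref{thm:general} then gives a strong Feller process with the same marginals, which solves the martingale problem up to the first-order error $\varepsilon\|\nabla f\|_\infty$, simultaneously for all $f\in C^2_c$. No ellipticity or uniqueness is required. The same applies to the Markovian projections of Gy\"ongy \cite{Gy86} and Brunick and Shreve \cite{BrSh13}.

The three theorems rest on one observation. Let $u(x)$ be the conditional expectation of a Hilbert space valued functional of the future, given the present position $x$. Exchanging some mass between two points $x$ and $y$ does not change the marginals. It creates a drift proportional to $|x-y|$, and it uses up an amount of the variance of the functional proportional to $\|u(x)-u(y)\|^2$. We work backwards in time and exchange mass only while $\|u(x)-u(y)\|^2>L|x-y|$. The total drift is then at most the total variance divided by $L$, whatever the dimension and the number of time steps. A suitable choice of functional turns this H\"older estimate into equicontinuity of the kernels, and we conclude with the following result.

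\begin{theorem}[compactness]\label{thm:compactness}
Every sequence of c\`adl\`ag Markov processes satisfying Assumption~\ref{ass:cpct} has a subsequence that converges to a strong Feller process, in finite dimensional distributions along a set of times of full measure.
\end{theorem}

The corrections in Theorems~\ref{thm:main} and~\ref{thm:dilation} cannot be dispensed with. The first two parts of the next result build on the example of \cite[Proposition 4.6]{PRS}, which already rules out $\varepsilon=0$ in Theorem~\ref{thm:main}.

\begin{theorem}[necessity of the corrections]\label{thm:necessity}\
\begin{enumerate}[label=(\roman*)]
\item For $d=4$, Theorem~\ref{thm:dilation} fails without the assumption on $\supp\mu_0$.
\item For $d=4$, the function $\lambda$ in Theorem~\ref{thm:dilation} cannot always be taken constant.
\item For $d=2$, the constant $4/\varepsilon$ in \eqref{eq:holder} cannot be replaced by one smaller than $1/(16\varepsilon)$.
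\end{enumerate}
\end{theorem}

Our processes have jumps, possibly at fixed times, whereas those of \cite{PRS} are diffusions. Jumps are unavoidable when the marginals are not smoothed, since some peacocks are mimicked by no continuous Markov process \cite[Proposition 4.2]{PRS}. We work under the usual conditions throughout, and we do not address the question of exact mimicking in the raw filtration raised in \cite[Remark 4.5]{PRS}.

We turn to other related work. Hirsch and Roynette \cite{HiRo13} proved that every right-continuous peacock on $\R^d$ is mimicked by a c\`adl\`ag martingale, with no Markov property, and this is the input to our construction. Juillet \cite{Ju16} showed that Lipschitz martingale kernels need not exist in the plane, so the compactness argument of \cite{Ke72,Lo09,BHS16} is unavailable there. Gerhold and G\"ul\"um \cite{GG19}, motivated by bid--ask spreads, characterized the sequences of laws on the line that lie close to a peacock. For diffusions, Krylov's selection theorem \cite[Chapter 12]{SV79} gives strong Markov solutions, but not with prescribed marginals. Beznea, C\^impean and R\"ockner \cite{BCR26} recently obtained an exact strong Markov superposition principle, under a uniqueness hypothesis and regularity assumptions on the densities. Pitcho \cite{Pi26} found a unique Markov representation for divergence-free vector fields that are of bounded variation away from a closed countable set of times.

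Two ingredients have precedents. Charging the movement of a Markov chain to the variance of a martingale is the idea behind Markov cotype; see Ball \cite{Ba92} and Mendel and Naor \cite{MN13}. To pass a continuity estimate for kernels to a weak limit, we use the argument with two independent copies from Beiglb\"ock, Huesmann and Stebegg \cite{BHS16}.

Section~\ref{sec:construction} contains the exchange construction and the proofs of Theorems~\ref{thm:main} and~\ref{thm:general}. In Section~\ref{sec:dilation} we make the drift linear and obtain Theorem~\ref{thm:dilation}. The examples for Theorem~\ref{thm:necessity} are in Section~\ref{sec:necessity}. Section~\ref{sec:compactness}, which is independent of the others, establishes Theorem~\ref{thm:compactness}.

We write $|\cdot|$ for the Euclidean norm, $B_R$ for the closed centered ball of radius $R$, and $\id$ for the identity map of $\R^d$. Hilbert spaces are real, with norm $\|\cdot\|$. For a signed measure $\alpha$ we put $\alpha f=\int f\,\D\alpha$ and $\|\alpha\|_\TV=\sup_{|f|\le1}\alpha f$. A kernel $S$ acts on functions by $Sf$ and on measures by $\nu S$, and it \emph{preserves} $\nu$ if $\nu S=\nu$. The identity matrix is $I$. All members of a peacock have finite first moment.

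\section{Construction of a mimicking process}\label{sec:construction}

We begin with a single time step. For a stochastic matrix $S$ on a finite set $E\subset\R^d$, let $\ell_S(x)\coloneqq\sum_yS(x,y)|y-x|$ be the mean length of a step from $x$.

\begin{lemma}\label{lem:exchange}
Let $\nu$ be a probability measure with finite support $E\subset\R^d$, let $w$ be a map from $E$ into a Hilbert space, and let $L>0$. There is a stochastic matrix $S$ on $E$ that preserves $\nu$ and satisfies
\begin{align}
L\,\ell_S+\|Sw\|^2&\le S\|w\|^2&&\text{on }E,\label{eq:budget}\\
\|Sw(x)-Sw(y)\|^2&\le L|x-y|&&\text{for }x,y\in E.\label{eq:step-holder}
\end{align}
\end{lemma}

\begin{proof}
Call a stochastic matrix \emph{admissible for $w$} if it preserves $\nu$ and satisfies \eqref{eq:budget}. These matrices form a compact set containing $I$. Choose one, $S$, that minimizes $\nu\|Sw\|^2$, and put $v=Sw$. If $S'$ is admissible for $v$, then $S'S$ is admissible for $w$. Indeed, $\ell_{S'S}\le\ell_{S'}+S'\ell_S$, and hence
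\[
L\,\ell_{S'S}+\|S'v\|^2\le S'\big(\|v\|^2+L\,\ell_S\big)\le S'S\|w\|^2.
\]

Suppose that $\Delta\coloneqq\|v(x)-v(y)\|^2>L|x-y|$ for some $x,y\in E$. For small $a>0$, let $S'$ move $x$ to $y$ with probability $p=a/\nu(x)$, move $y$ to $x$ with probability $p'=a/\nu(y)$, and make no other moves. Then $S'$ preserves $\nu$. At $x$ we have
\[
S'\|v\|^2-\|S'v\|^2=p(1-p)\Delta,\qquad L\,\ell_{S'}=pL|x-y|.
\]
The same identities hold at $y$ with $p'$ in place of $p$, and both quantities vanish elsewhere. So $S'$ is admissible for $v$ when $a$ is small. But $\nu\|S'v\|^2=\nu\|v\|^2-a(2-p-p')\Delta$, which contradicts the minimality of $S$.
\end{proof}

Now fix $Y$ and $\varepsilon$ as in Theorem~\ref{thm:general}, and $\Phi$ as in Theorem~\ref{thm:main}, with values in a Hilbert space $H_1$. Put $\mu_t=\Law(Y_t)$ and fix $m>0$ with $\sup_t\E|Y_t|\le m$. If $Y$ is bounded, we choose $m$ so that $|Y|\le m$.

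For $n\in\mathbb N$ let $t_k=k2^{-n}$, $0\le k\le2^n$. We suppress $n$ in all objects indexed by $k$. Let $\hat Y_k$ be the conditional expectation of $Y_{t_k}$ given a finite sub-$\sigma$-algebra of $\sigma(Y_{t_k})$, chosen so fine that
\begin{equation}\label{eq:quant}
\sum_{k=0}^{2^n}\E|\hat Y_k-Y_{t_k}|\le\frac1n.
\end{equation}
Let $\nu_k$ be the law of $\hat Y_k$ and let $E_k$ be its finite support. These laws are uniformly integrable in $n$ and $k$. Put $T_k(x,\cdot)=\Law(\hat Y_{k+1}\mid\hat Y_k=x)$, so that $\nu_kT_k=\nu_{k+1}$. By \eqref{eq:quant}, the drifts $\beta_k\coloneqq T_k\id-\id$ satisfy
\begin{equation}\label{eq:beta}
\sum_{k<2^n}\nu_k|\beta_k|\le V(Y)+\frac2n.
\end{equation}

Lemma~\ref{lem:exchange} controls countably many test functions, whereas \ref{F2} concerns all bounded functions at all later times. We bridge this gap by resampling within small cells at the dyadic times. Let $\Dy$ be the set of dyadic rationals in $[0,1)$. Independently of $n$, choose numbers $\eta_r,c_r>0$, $r\in\Dy$, with
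\[
\sum_{r\in\Dy}\eta_r\le\frac\varepsilon2,\qquad\sum_{r\in\Dy}c_r=\frac1{2+m}.
\]
Let $\mathcal C_r$ be a partition of $\R^d$ into congruent half-open cubes of diameter $\eta_r$, and let $C_r(x)$ be the cube containing $x$. For $r=t_k<1$ and $x\in E_k$ define
\[
\bar U_k(x,\cdot)\coloneqq\nu_k(\,\cdot\mid C_r(x)),\qquad b_k\coloneqq\bar U_k\id-\id.
\]
Then $\bar U_k$ preserves $\nu_k$, $|b_k|\le\eta_r$ and $\nu_kb_k=0$. Let $H_r=\ell^2(\mathcal C_r)\oplus\R\oplus\R^d$, write $e_C$ for the unit vectors of $\ell^2(\mathcal C_r)$, and set
\[
\varphi_k(x)\coloneqq\sqrt{c_r}\,\big(e_{C_r(x)},\,|x|^{1/2},\,b_k(x)\big)\in H_r.
\]
The last coordinate will only matter in Section~\ref{sec:dilation}. We have
\begin{equation}\label{eq:phi}
\|\varphi_k(x)\|^2\le c_{t_k}(2+|x|),\qquad\sum_{k<2^n}\nu_k\|\varphi_k\|^2\le1.
\end{equation}
We regard $H_1$ and the $H_r$, $r\in\Dy$, as orthogonal subspaces of their Hilbert sum.

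Given stochastic matrices $S_k$ and $U_k$ on $E_k$ that preserve $\nu_k$, put
\[
P_k\coloneqq S_kU_kT_k.
\]
Let $(X^n_{t_k})_k$ be the Markov chain with initial law $\nu_0$ and transition matrices $P_k$, extended to be constant on each $[t_k,t_{k+1})$. Then $\Law(X^n_{t_k})=\nu_k$. Define, backwards in $k$,
\begin{equation}\label{eq:recursion}
u_{2^n}\coloneqq\Phi,\qquad w_k\coloneqq\varphi_k+U_kT_ku_{k+1},\qquad u_k\coloneqq S_kw_k.
\end{equation}
Since $w_k$ involves only the $S_j$ with $j>k$, we are free to choose $S_k$ depending on $w_k$. The $H_1$-component of $u_k$ is $P_k\cdots P_{2^n-1}\Phi$. For $k\le l<2^n$, its $H_{t_l}$-component is $P_k\cdots P_{l-1}S_l\varphi_l$, and all its other components vanish. In particular the two terms of $w_k$ are orthogonal, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\|w_k\|^2\le\|\varphi_k\|^2+U_kT_k\|u_{k+1}\|^2.
\end{equation}

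\begin{lemma}\label{lem:tv}
Suppose that the following two conditions hold.
\begin{enumerate}[label=(\alph*)]
\item For each $r\in\Dy$ there is $\Lambda_r$ such that, for all large $n$, for $t_l=r$ and for all probability measures $\alpha,\alpha'$ on $E_l$,
\[
\|\alpha U_l-\alpha'U_l\|_\TV\le\sum_{C\in\mathcal C_r}|\alpha(C)-\alpha'(C)|+\Lambda_r|\alpha b_l-\alpha'b_l|.
\]
\item For each $R>0$ there is $L_R$ such that, for all large $n$, all $k<2^n$ and all $x,y\in E_k\cap B_R$, we have $\|u_k(x)-u_k(y)\|^2\le L_R|x-y|$.
\end{enumerate}
Then $(X^n)$ satisfies \ref{A2} of Assumption~\ref{ass:cpct}.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and $R\ge2m$. Choose $j$ with $2^{-j}\le\delta/2$, let $J=\Dy\cap2^{-j}\mathbb Z$, and put $c=\min_{r\in J}c_r$ and $\Lambda=\max_{r\in J}\Lambda_r$. Let $n\ge j$ be large, let $t-s\ge\delta$, and let $t_k\le s<t_{k+1}$. There is $r=t_l\in J$ with $s\le t_l<t_{l+1}\le t$. For $x\in E_k$ put
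\[
\alpha_x\coloneqq(P_k\cdots P_{l-1}S_l)(x,\cdot).
\]
The transition probability $P^n_{s,t}(x,\cdot)$ of $X^n$ is the image of $\alpha_xU_l$ under a stochastic matrix that does not depend on $x$.

Let $x,y\in E_k\cap B_R$ and $\zeta=(L_R|x-y|/c)^{1/2}$. The $H_r$-component of $u_k(x)$ is $\alpha_x\varphi_l$. By (b), each of
\[
\Big(\sum_{C}|\alpha_x(C)-\alpha_y(C)|^2\Big)^{1/2},\qquad\Big|\int|z|^{1/2}\,\D(\alpha_x-\alpha_y)\Big|,\qquad|\alpha_xb_l-\alpha_yb_l|
\]
is at most $\zeta$. Now $\int\alpha_x\,\nu_k(\D x)=\nu_l$ and $\nu_k(B_R)\ge1/2$. Hence $\int|z|^{1/2}\,\D\alpha_x\le2\sqrt m$ for some $x\in E_k\cap B_R$, and therefore
\[
\int|z|^{1/2}\,\D\alpha_x\le A\coloneqq2\sqrt m+(2RL_R/c)^{1/2}\quad\text{for all }x\in E_k\cap B_R.
\]
For $a>0$, let $N(a)$ bound the number of cubes of $\mathcal C_r$ that meet $B_a$, for all $r\in J$. Apply the Cauchy--Schwarz inequality to these cubes and Markov's inequality to the others. By (a),
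\[
\|P^n_{s,t}(x,\cdot)-P^n_{s,t}(y,\cdot)\|_\TV\le\big(N(a)^{1/2}+\Lambda\big)\zeta+2Aa^{-1/2}.
\]
The right-hand side does not depend on $n$, $s$ or $t$. Let $|x-y|\to0$ and then $a\to\infty$.
\end{proof}

For the rest of this section, take $U_k=\bar U_k$, and let $S_k$ be given by Lemma~\ref{lem:exchange} for $\nu_k$, $w_k$ and $L=4/\varepsilon$. With $\ell_k\coloneqq\ell_{S_k}+\eta_{t_k}$, every Lipschitz function $f$ satisfies
\begin{equation}\label{eq:move}
|S_kU_kf-f|\le\Lip(f)\,\ell_k.
\end{equation}

\begin{proposition}\label{prop:chains}
The processes $X^n$ satisfy Assumption~\ref{ass:cpct}, and $\sum_k\nu_k\ell_k\le\varepsilon$. If $|Y|\le m$, then moreover
\begin{equation}\label{eq:conditional}
\E\Big[\sum_{j=k}^{2^n-1}\ell_j(X^n_{t_j})\Bigm|X^n_{t_k}\Big]\le\varepsilon\quad\text{for all }k.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:budget} and \eqref{eq:jensen},
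\[
L\,\ell_{S_j}+\|u_j\|^2\le S_j\|\varphi_j\|^2+P_j\|u_{j+1}\|^2.
\]
Apply $P_k\cdots P_{j-1}$ and sum over $j\ge k$. The terms involving $u$ telescope, and $\|u_{2^n}\|\le1$, so that
\[
L\sum_{j\ge k}P_k\cdots P_{j-1}\ell_{S_j}\le1+\sum_{j\ge k}P_k\cdots P_{j-1}S_j\|\varphi_j\|^2.
\]
By \eqref{eq:phi}, the right-hand side has $\nu_k$-integral at most $2$, and it is pointwise at most $2$ if $|Y|\le m$. Since $2/L+\sum_r\eta_r\le\varepsilon$, both estimates follow.

Next, \eqref{eq:move} gives
\begin{equation}\label{eq:drift}
|P_k\id-\id|\le\ell_k+S_kU_k|\beta_k|.
\end{equation}
Hence $V(X^n)=\sum_k\nu_k|P_k\id-\id|\le\varepsilon+V(Y)+2/n$ by \eqref{eq:beta}, which proves \ref{A1}. Finally, Lemma~\ref{lem:tv} applies with $\Lambda_r=0$ and, by \eqref{eq:step-holder}, with $L_R=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} (using Section~\ref{sec:compactness})]
By Theorem~\ref{thm:limit}, a subsequence of $(X^n)$ converges to a strong Feller process $X$, in finite dimensional distributions along a set $\T\ni1$ of full measure. By \eqref{eq:quant}, $\Law(X^n_t)\to\mu_t$ for $t=1$ and for every $t$ outside the countable set of fixed discontinuities of $Y$. Since $X$ and $Y$ are right-continuous, $\Law(X_t)=\mu_t$ for all $t$.

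Let $f,g$ be as in the theorem. Let $\tilde g$ be bounded and Lipschitz on $[0,1]\times\R^d$, and put $g_k=2^{-n}\tilde g(t_k,\cdot)$ and $\xi=\int_0^1\!\int|g-\tilde g|\,\D\mu_s\,\D s$. The process
\[
N^n_t\coloneqq f(X^n_t)-\sum_{k\colon t_{k+1}\le t}g_k(X^n_{t_k})
\]
has mean variation $\sum_k\nu_k|P_kf-f-g_k|$. We decompose
\[
P_kf-f-g_k=(S_kU_k-I)(f+g_k)+S_kU_k(T_kf-f-g_k).
\]
By \eqref{eq:move} and Proposition~\ref{prop:chains}, the first terms contribute at most $\varepsilon(\Lip(f)+2^{-n}\Lip(\tilde g))$. The second terms contribute at most $\sum_k\nu_k|T_kf-f-g_k|$. The increment of the martingale $f(Y)-\int_0^\cdot g(s,Y_s)\,\D s$ over $[t_k,t_{k+1}]$ has conditional mean zero given $\hat Y_k$. Subtracting it and using \eqref{eq:quant}, we get
\[
\sum_k\nu_k|T_kf-f-g_k|\le\frac{2\Lip(f)}n+\sum_k\E\int_{t_k}^{t_{k+1}}|g(s,Y_s)-\tilde g(t_k,\hat Y_k)|\,\D s.
\]
The right-hand side tends to $\xi$, because $Y$ is c\`adl\`ag. Lemma~\ref{lem:lsc} now gives
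\[
V\Big(f(X)-\int_0^\cdot\tilde g(s,X_s)\,\D s\Big)\le\varepsilon\Lip(f)+\xi.
\]
Since $X$ has marginals $\mu_s$, replacing $\tilde g$ by $g$ changes the left-hand side by at most $\xi$. As $\xi$ can be made arbitrarily small, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite{HiRo13}, there is a c\`adl\`ag martingale $Y$ that mimics $(\mu_t)$. Let $X$ be the process just constructed. Taking $f=\id$ and $g=0$ gives $V(X)\le\varepsilon$. The $H_1$-component of \eqref{eq:step-holder} is the estimate \eqref{eq:holder} for $X^n$. It passes to $X$ by the last assertion of Theorem~\ref{thm:limit}, applied to $\langle\Phi,e\rangle$ for each unit vector $e\in H_1$.

Suppose that $\mu_1$ has bounded support, so that $|Y|\le m$. Let $r\in\T$, and let $G$ be a bounded continuous $\R^d$-valued function of finitely many coordinates with times in $\T\cap[0,r]$. By \eqref{eq:beta}, \eqref{eq:conditional} and \eqref{eq:drift},
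\[
\E\big[G(X^n)\cdot(X^n_1-X^n_r)\big]\le\varepsilon\,\E|G(X^n)|+\frac2n\|G\|_\infty.
\]
Letting $n\to\infty$, we find that $|\E[X_1\mid X_s,\,s\le r]-X_r|\le\varepsilon$ almost surely. Letting $r\downarrow t$ gives $|M_t-X_t|\le\varepsilon$ almost surely for each $t$, and both processes are c\`adl\`ag.
\end{proof}

\section{Martingales up to dilation}\label{sec:dilation}

Let $(\mu_t)$ be as in Theorem~\ref{thm:dilation} and let $Y$ be a c\`adl\`ag martingale that mimics it. We keep the scheme of Section~\ref{sec:construction}, with $\Phi=0$, and note that each $\nu_k$ is centered. We will choose $S_k$ and $U_k$ so that they map $\id$ to a multiple of itself. The support condition allows us to offset the drift of an exchange by rare long jumps.

\begin{lemma}\label{lem:offset}
For each $R\ge0$ there are $R',a_R,n_R>0$ with the following property. For all $n\ge n_R$, all $k$, all $x\in B_R$ and all $p\in\R^d$, there is a function $\rho\colon E_k\to[0,|p|/a_R]$ that vanishes outside $B_{R'}$ and satisfies
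\[
\int(z-x)\rho(z)\,\nu_k(\D z)=p.
\]
\end{lemma}

\begin{proof}
The map $e\mapsto\int(e\cdot z-R)^+\,\mu_0(\D z)$ is continuous and positive on the unit sphere. Let $3a_R$ be its minimum. By the convex order, the same lower bound holds for every $\mu_t$. By \eqref{eq:quant} and uniform integrability, there is $R'$ such that
\[
\int_{B_{R'}}(e\cdot z-R)^+\,\nu_k(\D z)\ge a_R
\]
for all unit vectors $e$, all $n\ge1/a_R$ and all $k$. The set $\{\int(z-x)\rho\,\D\nu_k\colon0\le\rho\le\mathbf 1_{B_{R'}}\}$ is compact and convex, and its support function at $e$ is $\int_{B_{R'}}(e\cdot(z-x))^+\,\D\nu_k\ge a_R$. It therefore contains $B_{a_R}$, and the claim follows by scaling.
\end{proof}

From now on let $n\ge n_0$, and assume that $n_R\ge n_0$ for all $R$. Fix $k$ and write $\nu=\nu_k$, $E=E_k$. Apply Lemma~\ref{lem:offset} with $R=0$ and with $p$ the $i$th coordinate vector, obtaining $\rho_i$, and put $h_i=\rho_i-\nu\rho_i$. Since $\nu$ is centered, the function $h=(h_1,\dots,h_d)$ satisfies
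\[
\nu h=0,\qquad\int(p\cdot h(z))\,z\,\nu(\D z)=p\quad(p\in\R^d),\qquad|h|\le K\coloneqq\sqrt d/a_0.
\]
For $b\colon E\to\R^d$ with $\nu b=0$, define the matrices
\[
\Pi(z,z')\coloneqq\nu(z'),\qquad\Gamma_b(z,z')\coloneqq-(b(z)\cdot h(z'))\,\nu(z').
\]
They satisfy
\begin{equation}\label{eq:gamma}
\Pi\,\id=0,\quad\Gamma_b\,\id=-b,\quad\Gamma_b1=0,\quad\nu\Gamma_b=0,\quad|\Gamma_b|\le K\|b\|_\infty\Pi,
\end{equation}
where the last inequality is entrywise. With these matrices we obtain a substitute for Lemma~\ref{lem:exchange}. Put $K_R\coloneqq2K(R+R')/a_R$.

\begin{lemma}\label{lem:linear}
Let $w$ be a map from $E$ into a Hilbert space and let $L>0$. There are $\theta\in(0,1]$ and a stochastic matrix $S$ preserving $\nu$ such that $S\,\id=\theta\,\id$,
\begin{equation}\label{eq:budget2}
2L\log(1/\theta)\le\nu\|w\|^2-\nu\|Sw\|^2,
\end{equation}
and $\|Sw(x)-Sw(y)\|^2\le LK_R|x-y|$ whenever $x,y\in E\cap B_R$ and $n\ge n_R$.
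\end{lemma}

\begin{proof}
Among all pairs $(S,\theta)$ with $S$ stochastic, $\nu S=\nu$, $\theta\in(0,1]$ and $S\,\id=\theta\,\id$, choose one that minimizes
\[
J(S,\theta)\coloneqq\nu\|Sw\|^2+2L\log(1/\theta).
\]
This is possible because the sublevel sets of $J$ are compact. Comparison with $(I,1)$ gives \eqref{eq:budget2}. Put $v=Sw$, and let $x\ne y$ be points of $E\cap B_R$, where $n\ge n_R$.

By Lemma~\ref{lem:offset}, there are $\rho_x,\rho_y$ with $\int(z-x)\rho_x\,\D\nu=x-y$ and $\int(z-y)\rho_y\,\D\nu=y-x$. Define
\[
j(z,z')\coloneqq\mathbf 1_{\{z=x,\,z'=y\}}+\big(\mathbf 1_{\{z=x\}}\rho_x(z')+\mathbf 1_{\{z=y\}}\rho_y(z')\big)\nu(z'),
\]
and let $G_0$ be the $\nu$-reversible Markov generator with off-diagonal entries $(j(z,z')+j(z',z))/\nu(z)$. By the choice of $\rho_x$ and $\rho_y$, the terms of $G_0\id$ that are concentrated at $x$ and $y$ cancel, leaving
\[
b(z)\coloneqq G_0\id(z)=\rho_x(z)(x-z)+\rho_y(z)(y-z).
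\]
Thus $\nu b=0$ and $K\|b\|_\infty\le\kappa\coloneqq K_R|x-y|$. By \eqref{eq:gamma},
\[
G\coloneqq G_0+\kappa(\Pi-I)+\Gamma_b
\]
is a Markov generator with $\nu G=0$ and $G\,\id=-\kappa\,\id$. Moreover $\nu(x)G(x,y)\ge1$ and $\nu(y)G(y,x)\ge1$, so that
\[
\nu\langle v,Gv\rangle=-\frac12\sum_{z\ne z'}\nu(z)G(z,z')\|v(z)-v(z')\|^2\le-\|v(x)-v(y)\|^2.
\]
For small $a>0$, the pair $((I+aG)S,\,(1-a\kappa)\theta)$ is a competitor. The derivative of $J$ at $a=0$ is $2\nu\langle v,Gv\rangle+2L\kappa$, and it must be non-negative. Hence $\|v(x)-v(y)\|^2\le L\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilation}]
The constant $K$ depends only on $\mu_0$. So we may take the $\eta_r$ small enough that $K\eta_r<1$ and $\prod_r(1-K\eta_r)\ge(1+\varepsilon)^{-1/2}$. For $r=t_k$ put
\begin{equation}\label{eq:U}
U_k\coloneqq(1-K\eta_r)(\bar U_k+\Gamma_{b_k})+K\eta_r\Pi.
\end{equation}
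By \eqref{eq:gamma}, this is a stochastic matrix that preserves $\nu_k$, and $U_k\id=(1-K\eta_r)\,\id$. Condition (a) of Lemma~\ref{lem:tv} holds with $\Lambda_r=K$. In the recursion \eqref{eq:recursion}, let $(S_k,\theta_k)$ be given by Lemma~\ref{lem:linear} for $w_k$ and $L=1/\log(1+\varepsilon)$. Then condition (b) holds with $L_R=LK_R$, and \ref{A2} follows.

By \eqref{eq:budget2} and \eqref{eq:jensen},
\[
2L\log(1/\theta_k)\le\nu_k\|\varphi_k\|^2+\nu_{k+1}\|u_{k+1}\|^2-\nu_k\|u_k\|^2.
\]
Summing, and using \eqref{eq:phi} and $u_{2^n}=0$, we get $2L\sum_k\log(1/\theta_k)\le1$. With $\vartheta_k\coloneqq\theta_k(1-K\eta_{t_k})$, it follows that
\[
\lambda^n_t\coloneqq\prod_{k\colon t_{k+1}\le t}\vartheta_k^{-1}\in[1,1+\varepsilon].
\]
We have $P_k\id=\vartheta_k\id+S_kU_k\beta_k$. Since $V(Y)=0$, \eqref{eq:beta} yields
\begin{equation}\label{eq:V2}
V(\lambda^nX^n)\le\frac4n,\qquad V(X^n)\le\sum_k(1-\vartheta_k)\E|Y_{t_k}|+\frac2n.
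\end{equation}
The last sum is at most $m\log(1+\varepsilon)$, so \ref{A1} holds.

As in Section~\ref{sec:construction}, a subsequence of $(X^n)$ converges along a set $\T$ to a strong Feller process $X$ that mimics $(\mu_t)$. By Helly's theorem, after passing to a further subsequence and removing countably many points from $\T\setminus\{1\}$, we have $\lambda^n\to\lambda$ on $\T$ for some non-decreasing right-continuous $\lambda$. Lemma~\ref{lem:lsc} gives $V(\lambda X)=0$. Thus $M=\lambda X$ is a martingale. It has the same filtration as $X$, and it inherits \ref{F1} and \ref{F2} with the rescaled kernels.
\end{proof}

A peacock may also start from a point, provided that we let the factor vanish at time zero.

\begin{proposition}\label{prop:point}
Let $(\mu_t)$ be a weakly right-continuous peacock with $\mu_0=\delta_0$ such that, for each $t>0$, $\supp\mu_t$ is contained in no half-space. For $\varepsilon\in(0,1)$ there is a non-decreasing function $\lambda\colon(0,1]\to(0,1]$ with $\lambda_\varepsilon\ge1-\varepsilon$, and a strong Feller martingale $M$ with $M_0=0$ and $\Law(M_t/\lambda_t)=\mu_t$ for all $t>0$.
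\end{proposition}

\begin{proof}
For each $\sigma>0$, Lemma~\ref{lem:offset} and the H\"older estimate of Lemma~\ref{lem:linear} hold for the indices with $t_k\ge\sigma$, with constants depending on $\sigma$. The pair $(S_k,\theta_k)$ is defined for every $k$, and we now take $L=1/\log(1/(1-\varepsilon))$. At $r=t_k>0$, define $U_k$ by \eqref{eq:U} with the constant $K(r)$ belonging to $\sigma=r$, where the $\eta_r$ are so small that $K(r)\eta_r<1$ and $\prod_{r>0}(1-K(r)\eta_r)\ge(1-\varepsilon)^{1/2}$. If $r=0$ or $n<n_0(r)$, put $U_k=I$.

Choose dyadic times $\varepsilon>r_1>r_2>\dots$ tending to $0$ with $\sum_j\E|Y_{r_j}|<\infty$. At these times replace $U_k$ by $\frac12(U_k+\Pi)$. Define $\vartheta_k$ by $S_kU_k\id=\vartheta_k\id$, using the product of the individual factors, and normalize by $\lambda^n_t=\prod_{k\colon t_{k+1}>t}\vartheta_k$. Then \eqref{eq:V2} still holds, and \ref{A1} follows from the choice of the $r_j$.

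To check \ref{A2}, fix $\delta>0$ and $N\in\mathbb N$. Choose a dyadic $\sigma>0$ such that at least $N$ of the $r_j$ lie in $[\sigma,\delta/2]$. Let $n$ be large and $t-s\ge\delta$. If $s<\sigma$, then $P^n_{s,t}$ contains $N$ factors that each halve total variation distances, so any two of its rows differ by at most $2^{1-N}$. For $s\ge\sigma$, the proof of Lemma~\ref{lem:tv} only involves times $t_k\ge\sigma$ and applies unchanged. Since $N$ is arbitrary, \ref{A2} holds.

We pass to the limit as before. The function $\lambda$ is positive on $(0,1]$, because only finitely many $r_j$ exceed a given positive time, and $\lambda_\varepsilon\ge1-\varepsilon$. Since $X_0=0$, the martingale $M=\lambda X$ again inherits \ref{F1} and \ref{F2}.
\end{proof}

\section{Necessity of the corrections}\label{sec:necessity}

We recall the peacock of \cite[Proposition 4.6]{PRS} on $\R^4=\R^2\times\R^2$. Let $a_1(0)=a_2(0)=0$. On $[2^{-(n+1)},2^{-n}]$, let $a_1$ grow at unit rate and $a_2$ be constant if $n$ is even, and the other way round if $n$ is odd. Then $\mu_t$ is the equal mixture of the uniform law on the centered circle of radius $\sqrt{a_1(t)}$ in the first plane and that on the centered circle of radius $\sqrt{a_2(t)}$ in the second plane. It is carried by $B_1$, and $\mu_0=\delta_0$.

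\begin{proof}[Proof of Theorem~\ref{thm:necessity}]
(i) We quantify the argument of \cite{PRS}. Let $\lambda\ge1$ be bounded and non-decreasing, and let $M$ be a martingale with $\Law(M_t/\lambda_t)=\mu_t$. For $t>0$, let $A_t$ be the event that $M_t$ lies in the first plane, so that $\P(A_t)=1/2$. Let $s=2^{-(n+1)}$ and $t=2^{-n}$ with $n$ even, and put $a=\sqrt{a_2(s)}=\sqrt{a_2(t)}$. The norm $N$ of the last two coordinates of $M$ is a submartingale. Hence
\[
a\lambda_t\,\P(A_s\setminus A_t)=\E[N_t-N_s;A_s]\le\E[N_t-N_s]=\frac a2(\lambda_t-\lambda_s).
\]
It follows that $\P(A_s\triangle A_t)\le\lambda_t-\lambda_s$, and the same holds for odd $n$ by symmetry. These bounds are summable. So $\mathbf 1_{A_{2^{-n}}}$ converges in $L^1$ to the indicator of an event in $\F^M_0$ of probability $1/2$. For large $n$, the variable $\P(A_{2^{-n}}\mid\F^M_0)$ is therefore not constant. As $M_0=0$, property \ref{F1} fails at $\tau=0$.

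(ii) Let $\gamma$ be the standard Gaussian law on $\R^4$ conditioned on $\{|x|>2\}$. The peacock $\mu'_t=\frac12(\mu_t+\gamma)$ satisfies the assumptions of Theorem~\ref{thm:dilation}. Let $M$ be a martingale that mimics it. The convex $C^1$ function $\psi(x)=((|x|-1)^+)^2$ has the same integral under every $\mu'_t$. So the non-negative variable
\[
\psi(M_t)-\psi(M_0)-\nabla\psi(M_0)\cdot(M_t-M_0)
\]
has mean zero, and $\psi$ is almost surely affine on the segment from $M_0$ to $M_t$. The Hessian of $\psi$ is positive definite outside $B_1$. Hence either $M_t=M_0$ or both points lie in $B_1$. Conditionally on $\{M_0=0\}$, the process $M$ is thus a martingale that mimics $(\mu_t)$. By the argument in (i), with $\lambda=1$, property \ref{F1} fails at $\tau=0$.

(iii) In $\R^2$, let $x=0$, $y=(0,4\varepsilon)$ and $e=(1,0)$. Put
\[
\mu_t=\tfrac12(\delta_x+\delta_y)\quad(t<1),\qquad\mu_1=\tfrac14(\delta_e+\delta_{-e})+\tfrac12\delta_y,\qquad\Phi(z)=|z_1|\wedge1.
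\]
Let $X$ be a strong Feller process that mimics this peacock, with $V(X)\le\varepsilon$. The marginals force $P_{0,1}(x,\{y\})=P_{0,1}(y,\{\pm e\})\eqqcolon p$. Looking at the second coordinate, we see that $V(X)\ge4\varepsilon p$, so $p\le1/4$. Therefore
\[
|P_{0,1}\Phi(x)-P_{0,1}\Phi(y)|^2=(1-2p)^2\ge\frac14=\frac{|x-y|}{16\varepsilon}.\qedhere
\]
\end{proof}

\section{Compactness of Markov processes with equicontinuous kernels}\label{sec:compactness}

For each $n$, let $X^n$ be an integrable c\`adl\`ag process on $[0,1]$ that is Markov in its raw filtration, with transition kernels $P^n_{s,t}$. Put $E^n_s=\supp\Law(X^n_s)$. For $\delta,R,\rho>0$, define
\[
\omega_{\delta,R}(\rho)\coloneqq\limsup_{n\to\infty}\ \sup\|P^n_{s,t}(x,\cdot)-P^n_{s,t}(y,\cdot)\|_\TV,
\]
where the supremum is over $t-s\ge\delta$ and $x,y\in E^n_s\cap B_R$ with $|x-y|\le\rho$.

\begin{assumption}\label{ass:cpct}\
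\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\sup_n\big(V(X^n)+\E|X^n_1|\big)<\infty$.
\item\label{A2} For all $\delta,R>0$, we have $\omega_{\delta,R}(\rho)\to0$ as $\rho\to0$.
\end{enumerate}
\end{assumption}

The following is the precise form of Theorem~\ref{thm:compactness}. The kernels are not assumed to be continuous in time, and at a stopping time $\tau$ the limit process may lie outside $\supp\mu_\tau$. For these reasons we verify \ref{F1} directly.

\begin{theorem}\label{thm:limit}
Under Assumption~\ref{ass:cpct}, there are a subsequence, a set $\T\subseteq[0,1]$ of full Lebesgue measure containing $1$, and a strong Feller process $X$, such that the finite dimensional distributions of $(X^n_t)_{t\in\T}$ converge along the subsequence to those of $(X_t)_{t\in\T}$.

Suppose moreover that $f$ is bounded and continuous, and that $|P^n_{s,1}f(x)-P^n_{s,1}f(y)|^2\le L|x-y|$ for all $n$, $s<1$ and $x,y\in E^n_s$. Then $P_{s,1}f$ satisfies the same inequality on $\supp\Law(X_s)$, for all $s<1$.
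\end{theorem}

\begin{proof}
We use the following result of Meyer and Zheng \cite[Theorems 4 and 5]{MZ84}. A sequence of c\`adl\`ag processes on $[0,\infty)$ with uniformly bounded first moments and mean variations has a subsequence that converges to a c\`adl\`ag process, in finite dimensional distributions along a set of full measure. By \ref{A1}, this applies to the processes $X^n_{t\wedge1}$. The limit $X$ is constant on $[1,\infty)$, so we may include $1$ in $\T$. Write $\mu_t=\Law(X_t)$, and let $\F^0_r$ be the completion of $\sigma(X_s\colon s\le r)$.

\emph{Step 1: the estimate passes to the limit.} Let $r\in\T$ and $r+\delta\le t\le1$, and let $O\subseteq B_R$ be an open ball of radius $\rho$. We claim that
\begin{equation}\label{eq:two-events}
\|\Law(X_t\mid A)-\Law(X_t\mid A')\|_\TV\le\omega_{\delta,R}(2\rho)
\end{equation}
for all $A,A'\in\F^0_r$ of positive probability contained in $\{X_r\in O\}$.

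Let $f$ be continuous with $|f|\le1$. Let $G,G'\ge0$ be bounded continuous functions of finitely many coordinates with times in $\T\cap[0,r]$, which vanish unless the coordinate at time $r$ lies in $O$. If $\tilde X^n$ is an independent copy of $X^n$, the Markov property gives
\[
\E\big[G(X^n)G'(\tilde X^n)\big(f(X^n_t)-f(\tilde X^n_t)\big)\big]=\E\big[G(X^n)G'(\tilde X^n)\big(P^n_{r,t}f(X^n_r)-P^n_{r,t}f(\tilde X^n_r)\big)\big].
\]
For $t\in\T$ we let $n\to\infty$ and obtain, with $G$ and $G'$ evaluated at $X$,
\[
\big|\E[Gf(X_t)]\,\E[G']-\E[G'f(X_t)]\,\E[G]\big|\le\omega_{\delta,R}(2\rho)\,\E[G]\,\E[G'].
\]
By right-continuity, this extends to all $t\ge r+\delta$. Also by right-continuity, the variables $X_s$ with $s\in\T\cap[0,r]$ generate $\F^0_r$ up to null sets. So we may let $G\to\mathbf 1_A$ and $G'\to\mathbf 1_{A'}$ in $L^1$, and \eqref{eq:two-events} follows.

\emph{Step 2: kernels at times in $\T$.} For $r\in\T$, $t>r$ and $z\in\supp\mu_r$, the limit
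\[
Q_{r,t}(z,\cdot)\coloneqq\lim_{i\to\infty}\Law\big(X_t\bigm||X_r-z|<1/i\big)
\]
exists in total variation, by \eqref{eq:two-events} and \ref{A2}. It is jointly Borel in $(t,z)$. If $t-r\ge\delta$ and $z,z'\in B_R\cap\supp\mu_r$ satisfy $|z-z'|<\rho\le1$, then
\begin{equation}\label{eq:Q}
\|Q_{r,t}(z,\cdot)-Q_{r,t}(z',\cdot)\|_\TV\le\omega_{\delta,R+1}(2\rho).
\end{equation}
Let $A$ and $O$ be as in Step 1. Then $\Law(X_t\mid A)$ is within $\omega_{\delta,R}(2\rho)$ of $Q_{r,t}(z,\cdot)$ for every $z\in O\cap\supp\mu_r$. So, for Borel $f$ with $|f|\le1$,
\[
\big|\E[f(X_t)-Q_{r,t}f(X_r);A]\big|\le\omega_{\delta,R}(2\rho)\,\P(A).
\]
Any event in $\F^0_r$ on which $X_r$ is bounded splits into finitely many such events, with $\rho$ as small as we like. Hence
\begin{equation}\label{eq:markov}
\E[f(X_t)\mid\F^0_r]=Q_{r,t}f(X_r)\quad\text{a.s.}
\end{equation}

\emph{Step 3: the strong Markov property.} Choose finite sets $J_1\subseteq J_2\subseteq\dots\subseteq\T$ that contain $1$ and have dense union. Put $r_j(s)=\min\{r\in J_j\colon r>s\}$ for $s<1$, and $r_j(1)=1$. Let $\pi_r\colon\R^d\to\supp\mu_r$ be a Borel nearest-point map. For $s<t$, $x\in\R^d$ and $j$ so large that $r_j(s)<t$, put
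\[
q_j(s,t,x)\coloneqq Q_{r_j(s),t}\big(\pi_{r_j(s)}(x),\cdot\big).
\]
Define $P_{s,t}(x,\cdot)$ as the weak limit of $q_j(s,t,x)$ where this exists, and as $\delta_x$ elsewhere. This is a Borel kernel.

Let $\tau$ be an $\F^X$-stopping time with values in $[0,1]$, and put $\tau_j=r_j(\tau)$. For $A\in\F^X_\tau$ we have $A\cap\{\tau<r\}\in\F^0_r$. Hence the $\tau_j$ are $\F^0$-stopping times decreasing to $\tau$, and $\F^X_\tau\subseteq\mathcal G\coloneqq\bigcap_j\F^0_{\tau_j}$. By \eqref{eq:markov},
\[
\E[f(X_t)\mid\F^0_{\tau_j}]=Q_{\tau_j,t}f(X_{\tau_j})\quad\text{on }\{\tau_j<t\}.
\]
Apply the backward martingale convergence theorem to a countable convergence-determining family of functions $f$. It shows that $Q_{\tau_j,t}(X_{\tau_j},\cdot)$ converges weakly to $\Law(X_t\mid\mathcal G)$, almost surely on $\{\tau<t\}$.

Almost surely, $X_{\tau_j}\in\supp\mu_{\tau_j}$ for all $j$, and $X_{\tau_j}\to X_\tau$. Therefore $\pi_{\tau_j}(X_\tau)\to X_\tau$ as well. By \eqref{eq:Q}, the measures $q_j(\tau,t,X_\tau)$ and $Q_{\tau_j,t}(X_{\tau_j},\cdot)$ have the same weak limit. Thus $\Law(X_t\mid\mathcal G)=P_{\tau,t}(X_\tau,\cdot)$ on $\{\tau<t\}$. The right-hand side is $\F^X_\tau$-measurable, and \ref{F1} follows.

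\emph{Step 4: continuity.} Fix $s<t$ and put $\delta=(t-s)/2$. Since $\mu_{r_j(s)}\to\mu_s$ weakly, we have $\pi_{r_j(s)}(x)\to x$ for every $x\in\supp\mu_s$. Let $x,y\in B_R\cap\supp\mu_s$ with $|x-y|<\rho\le1$. By \eqref{eq:Q},
\begin{equation}\label{eq:q}
\limsup_{j\to\infty}\|q_j(s,t,x)-q_j(s,t,y)\|_\TV\le\omega_{\delta,R+2}(2\rho).
\end{equation}
By Step 3 with $\tau=s$, the sequence $q_j(s,t,y)$ converges weakly for $\mu_s$-almost every $y$, and so on a dense subset of $\supp\mu_s$. By \eqref{eq:q}, $q_j(s,t,x)$ is then Cauchy in the bounded Lipschitz metric for every $x\in\supp\mu_s$. It therefore converges to $P_{s,t}(x,\cdot)$. The total variation distance is weakly lower semicontinuous, so \eqref{eq:q} gives \ref{F2}.

For the last assertion, repeat Step 1 with $t=1$ and the given $f$, with $G$ and $G'$ localized to the balls of radius $1/i$ around two points $z,z'\in\supp\mu_r$. Letting $i\to\infty$ gives $|Q_{r,1}f(z)-Q_{r,1}f(z')|^2\le L|z-z'|$. This inequality passes to $P_{s,1}f$ by the convergence established in Step 4.
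\end{proof}

It remains to show that mean variation does not increase in the limit.

\begin{lemma}\label{lem:lsc}
Let $X^n$ converge to $X$ along $\T$ as in Theorem~\ref{thm:limit}, and suppose that the variables $X^n_t$ are uniformly integrable in $n$ and $t$. Let $f$ be Lipschitz, let $g$ be bounded and continuous, and let $\lambda^n,\lambda\colon[0,1]\to[0,2]$ be c\`adl\`ag with $\lambda^n\to\lambda$ on $\T$. Let $N^n$ be integrable, c\`adl\`ag and $\F^{X^n}$-adapted, with
\[
\E\Big|N^n_t-\lambda^n_tf(X^n_t)+\int_0^tg(s,X^n_s)\,\D s\Big|\to0\quad\text{for each }t.
\]
Then $N_t\coloneqq\lambda_tf(X_t)-\int_0^tg(s,X_s)\,\D s$ satisfies $V(N)\le\liminf_nV(N^n)$.
\end{lemma}

\begin{proof}
Let $r_0<\dots<r_p$ lie in $\T$. For $i<p$, let $G_i$ be a continuous function of finitely many coordinates with times in $\T\cap[0,r_i]$, with values in the unit ball. Then
\[
\sum_{i<p}\E\big[G_i(X^n)\cdot(N^n_{r_{i+1}}-N^n_{r_i})\big]\le V(N^n).
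\]
We pass to the limit, using uniform integrability for the terms with $f$, and Fubini's theorem and dominated convergence for those with $g$. This gives
\[
\sum_{i<p}\E\big[G_i\cdot(N_{r_{i+1}}-N_{r_i})\big]\le\liminf_nV(N^n).
\]
By bounded approximation, the inequality holds for all $\F^0_{r_i}$-measurable $G_i$ with $|G_i|\le1$.

By Fatou's lemma and right-continuity, the variables $X_t$, $t\in[0,1]$, are uniformly integrable. So $N$ is right-continuous in $L^1$. Given $t_0<\dots<t_p$ in $[0,1]$ and $\F^X_{t_i}$-measurable $G_i$ with $|G_i|\le1$, let $r_i\downarrow t_i$ within $\T$, with $r_i>t_i$ unless $t_i=1$. Then $G_i$ is $\F^0_{r_i}$-measurable, and the inequality persists with $t_i$ in place of $r_i$. Taking the supremum over the $G_i$ and over all partitions proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba92} K.~Ball. Markov chains, Riesz transforms and Lipschitz maps. \emph{Geom. Funct. Anal.} 2:137--172, 1992.

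\bibitem{BHS16} M.~Beiglb\"ock, M.~Huesmann and F.~Stebegg. Root to Kellerer. In \emph{S\'eminaire de Probabilit\'es XLVIII}, Springer, 2016.

\bibitem{BLPS} M.~Beiglb\"ock, G.~Lowther, G.~Pammer and W.~Schachermayer. Faking Brownian motion with continuous Markov martingales. \emph{Finance Stoch.} 28, 2024.

\bibitem{BCR26} L.~Beznea, I.~C\^impean and M.~R\"ockner. Regularization of the superposition principle: potential theory meets Fokker--Planck equations. arXiv:2603.05174, 2026.

\bibitem{BrSh13} G.~Brunick and S.~Shreve. Mimicking an It\^o process by a solution of a stochastic differential equation. \emph{Ann. Appl. Probab.} 23:1584--1628, 2013.

\bibitem{GG19} S.~Gerhold and I.~C.~G\"ul\"um. Peacocks nearby: approximating sequences of measures. \emph{Stochastic Process. Appl.} 129, 2019.

\bibitem{GRS08} P.~Guasoni, M.~R\'asonyi and W.~Schachermayer. Consistent price systems and face-lifting pricing under transaction costs. \emph{Ann. Appl. Probab.} 18:491--520, 2008.

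\bibitem{Gy86} I.~Gy\"ongy. Mimicking the one-dimensional marginal distributions of processes having an It\^o differential. \emph{Probab. Theory Related Fields} 71:501--516, 1986.

\bibitem{HiRo13} F.~Hirsch and B.~Roynette. On $\R^d$-valued peacocks. \emph{ESAIM Probab. Stat.} 17:444--454, 2013.

\bibitem{Ju16} N.~Juillet. Peacocks parametrised by a partially ordered set. In \emph{S\'eminaire de Probabilit\'es XLVIII}, Springer, 2016.

\bibitem{Ke72} H.~G.~Kellerer. Markov-Komposition und eine Anwendung auf Martingale. \emph{Math. Ann.} 198:99--122, 1972.

\bibitem{Lo08} G.~Lowther. Fitting martingales to given marginals. arXiv:0808.2319, 2008.

\bibitem{Lo09} G.~Lowther. Limits of one-dimensional diffusions. \emph{Ann. Probab.} 37:78--106, 2009.

\bibitem{MN13} M.~Mendel and A.~Naor. Spectral calculus and Lipschitz extension for barycentric metric spaces. \emph{Anal. Geom. Metr. Spaces} 1:163--199, 2013.

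\bibitem{MZ84} P.-A.~Meyer and W.~A.~Zheng. Tightness criteria for laws of semimartingales. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 20:353--372, 1984.

\bibitem{PRS} G.~Pammer, B.~A.~Robinson and W.~Schachermayer. A regularized Kellerer theorem in arbitrary dimension. \emph{Ann. Appl. Probab.} 35:749--778, 2025. arXiv:2210.13847.

\bibitem{Pi26} J.~Pitcho. On the unique Markovian selection of integral curves of a vector field singular over a countable set of times. arXiv:2612.05812, 2026.

\bibitem{St65} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36:423--439, 1965.

\bibitem{SV79} D.~W.~Stroock and S.~R.~S.~Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{Tr16} D.~Trevisan. Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients. \emph{Electron. J. Probab.} 21, paper no.~22, 2016.

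\end{thebibliography}
\end{document}
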